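\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Pth}{{\mathcal{P}^{\operatorname{th}}}}
\newcommand{\Ppr}{{\mathcal{P}^{\operatorname{pr}}}}
\newcommand{\Bdens}{\mathcal{B}}

\title[Curvatures in thickened prime components]{A simpler proof of the lower bound for curvatures in thickened prime components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Friedlander, Fuchs, Harris, Hsu, Rickards, Sanden, Schindler and Stange proved that a thickened prime component of a primitive integral Apollonian packing has $\gg X/(\log\log X)^{1/2}$ distinct curvatures below $X$. We give a simpler proof, which starts from textbook sieve estimates and Kloosterman's elementary bound for his sums. It works with sublattices of $\ZZ[i]$ of prime index, and it needs neither the circle method, nor the estimates of Blomer and Granville, nor genus theory.
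\end{abstract}

\maketitle

\section{Introduction}

Start with four mutually tangent circles, inscribe a circle in each gap between them, and repeat forever. The result is an \emph{Apollonian circle packing}. If the first four curvatures are integers with no common factor, then all the curvatures are integers, and the packing is called \emph{primitive} and \emph{integral}. All packings below are of this kind. Following a question of Sarnak \cite{Sarnak}, the authors of \cite{PC} study two kinds of subset of a packing.
\begin{itemize}
\item A \emph{prime component} $\Ppr$ is a connected component of the tangency graph on the circles of odd prime curvature.
\item The corresponding \emph{thickened prime component} $\Pth$ consists of the circles of $\Ppr$ and all their neighbours.
\end{itemize}
They conjecture that $\Pth$ misses only finitely many of the curvatures of the whole packing. Their main theorem is a step in that direction.

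\begin{theorem}[{\cite[Theorem 1.0.3]{PC}}]\label{thm:main}
For every thickened prime component $\Pth$, the number $N_\Pth(X)$ of distinct curvatures less than $X$ in $\Pth$ satisfies
\[
N_\Pth(X)\gg \frac{X}{(\log\log X)^{1/2}}.
\]
\end{theorem}

We give a simpler proof of this theorem, including the refinement \cite[Theorem 7.0.1]{PC} that circles within two tangencies of the root of the component suffice (Theorem~\ref{thm:two}). Throughout, $X$ is sufficiently large, and implied constants may depend on the packing and on a chosen circle of the component.

\subsection{Earlier work}
Sarnak \cite{Sarnak} observed that the curvatures of the neighbours of a circle of curvature $\alpha$ are the primitive values of $f_\alpha-\alpha$, for a binary quadratic form $f_\alpha$ of discriminant $-4\alpha^2$. It follows that a packing has $\gg X/\sqrt{\log X}$ distinct curvatures below $X$. Bourgain and Fuchs \cite{BF} reached $\gg X$ by letting $\alpha$ run over neighbours of a fixed circle, with $\alpha$ of size a power of $\log X$. Bourgain and Kontorovich \cite{BK} then showed that almost every admissible integer is a curvature.

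The proof in \cite{PC} adapts \cite{BF} to prime $\alpha$. It rests on three substantial results.
\begin{enumerate}
\item The neighbours of a circle of odd curvature have $\asymp Y/(\log Y)^{3/2}$ distinct prime curvatures up to $Y$. This is proved in the companion paper \cite{FHRSS}, which reworks Iwaniec's argument \cite{Iw} with an added squarefree sieve, and then uses \cite{BF2} to pass from a genus to a single form.
\item For $\alpha$ in the relevant range, $f_\alpha$ has $\gg X/\alpha$ distinct primitive values up to $X$. This comes from work of Blomer and Granville \cite{BG}, as extended by Toma \cite{Toma}.
\item Two shifted forms have few values in common. This is proved in \cite{BF} by the circle method for quaternary forms, made uniform in the form, together with an analysis of the singular series.
\end{enumerate}
The singular series is then averaged over pairs of primes, and inclusion--exclusion finishes the proof.

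\subsection{The simplification}
We keep the two layers of circles used in \cite{BF,PC}, but quote none of (1)--(3). The form $f_\alpha$ is the norm on a sublattice of $\ZZ[i]$ of index $\alpha$. For prime $\alpha$, such a lattice is cut out by one linear congruence, and this makes each step short.
\begin{enumerate}
\item Conjugating one factor of a Gaussian integer moves it into the lattice, without changing its norm or destroying primitivity (Lemma~\ref{lem:progression}). To find primes, it is then enough to sift one arithmetic progression for sums of two squares.
\item Two lattice vectors of equal norm are congruent modulo $\alpha$ up to sign. This bounds the repeated values of one form in a few lines (Proposition~\ref{prop:diag}).
\item A common value of two shifted forms gives a solution of $ad+bc=h$ subject to one linear congruence. Eliminating $d$ leaves a congruence $xy\equiv k \pmod m$ (Proposition~\ref{prop:det}).
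\end{enumerate}
We finish with the Cauchy--Schwarz inequality. There is no singular series to average, and only the lower bound in (1) is needed. A reader willing to quote (1), as \cite{PC} does, can skip Section~\ref{sec:primes}.

Several ingredients are borrowed. Gaussian lattices attached to the circles of a packing appear in work of Stange \cite{Stange} and Kocik \cite{Kocik}. The sieve argument in Proposition~\ref{prop:primes} is Iwaniec's \cite{Iw}, in its simplest case. Inserting a fixed factor and conjugating factors are familiar ways of moving within a genus (compare \cite{Iw,BF2}). The treatment of $ad+bc=h$ by Kloosterman sums goes back to Estermann \cite{Est}, and Lemma~\ref{lem:hyperbola} is a standard estimate.

\subsection{Paper structure}
Section~\ref{sec:background} constructs the lattices and states the results we quote. Section~\ref{sec:primes} finds prime neighbours of a prime circle, and Section~\ref{sec:det} treats the equation $ad+bc=h$. Theorem~\ref{thm:main} is proved in Section~\ref{sec:lower}.

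\section{Background}\label{sec:background}

\subsection{Descartes quadruples}
Four mutually tangent circles form a \emph{Descartes quadruple}. Their curvatures satisfy Descartes' relation, which can be written as
\begin{equation}\label{eq:descartes}
(a+b+d-c)^2=4(ab+ad+bd).
\end{equation}
Here a circle enclosing the others has negative curvature; a packing has at most one such circle. We may \emph{swap} the circle of curvature $c$ for the other circle tangent to the remaining three, which has curvature $2(a+b+d)-c$. Repeated swaps, starting from any quadruple of a packing, produce exactly the circles of that packing \cite{GLMWY}. In particular, the four curvatures of any quadruple have no common factor.

\subsection{Quadratic families as lattices}
A vector is \emph{primitive in} a lattice $\Lambda$ if its coordinates in a basis of $\Lambda$ are coprime integers. A Gaussian integer is called \emph{primitive} if it is primitive in $\ZZ[i]$. It is then primitive in every sublattice containing it. The next lemma is Sarnak's observation, in the form we need.

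\begin{lemma}\label{lem:lattice}
Let $C$ be a circle of odd prime curvature $\alpha$. There is a lattice
\[
\Lambda_C=\ZZ u+\alpha\ZZ[i],\qquad u\in\ZZ[i],\quad \alpha\nmid |u|^2,
\]
of index $\alpha$ in $\ZZ[i]$, such that $|z|^2-\alpha$ is the curvature of a neighbour of $C$ whenever $z$ is primitive in $\Lambda_C$.
\end{lemma}

\begin{proof}
Place $C$ in a quadruple with curvatures $(\alpha,b,c,d)$, labelled so that $\alpha\nmid b$, and put
\[
f(x,y)=(\alpha+b)x^2+(\alpha+b+d-c)xy+(\alpha+d)y^2=Ax^2+2Bxy+Ey^2.
\]
By \eqref{eq:descartes}, $B$ is an integer and $AE-B^2=\alpha^2$. Also $A>0$, since a circle enclosing $C$ is larger than $C$.

Call a basis $(v,w)$ of $\ZZ^2$ \emph{good} if $f(v)-\alpha$, $f(w)-\alpha$ and $f(v-w)-\alpha$ are the curvatures of three circles of the packing that form a quadruple with $C$. The standard basis is good. If $(v,w)$ is good, then so are $(w,v)$ and $(v-w,-w)$, which give the same three numbers. So is $(v,-w)$, because the identity $f(v+w)=2f(v)+2f(w)-f(v-w)$ is the rule for swapping the third circle. These moves generate $\operatorname{GL}_2(\ZZ)$, so every basis is good. Hence $f(v)-\alpha$ is the curvature of a neighbour of $C$ for every primitive $v\in\ZZ^2$.

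Since $\alpha\nmid A$, a substitution $x\mapsto x+ty$ lets us assume that $\alpha\mid B$, and then $\alpha^2\mid E$. The form $Ax^2+2(B/\alpha)xy+(E/\alpha^2)y^2$ is integral and positive definite of discriminant $-4$, so it is equivalent to $x^2+y^2$. That is, it equals $|xu+yu'|^2$ for some basis $u,u'$ of $\ZZ[i]$. Thus $f(x,y)=|xu+y\alpha u'|^2$ and $|u|^2=A$, and we take $\Lambda_C=\ZZ u+\ZZ\alpha u'$.
\end{proof}

\subsection{Analytic tools}
The letters $p,\ell,\ell'$ denote primes, $\tau$ is the divisor function, and $e(t)=e^{2\pi it}$. We use Mertens' estimates for the primes in a class modulo $4$, and the bound
\begin{equation}\label{eq:sigma}
\sigma_{-1}(h):=\sum_{g\mid h,\ g\geq 1}\frac1g\ll\log\log(3|h|)\qquad(h\neq0)
\end{equation}
from \cite[Theorem 323]{HW}. We also quote four standard results. The first three are used only in Proposition~\ref{prop:primes}.

\begin{theorem}[Bombieri--Vinogradov; {\cite[Theorem 17.1]{IK}}]\label{thm:BV}
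For each $\epsilon>0$,
\[
\sum_{q\le x^{1/2-\epsilon}}\ \max_{\gcd(c,q)=1}\left|\pi(x;q,c)-\frac{\operatorname{li}(x)}{\varphi(q)}\right|\ll_\epsilon\frac{x}{(\log x)^2}.
\]
\end{theorem}

\begin{theorem}[Half-dimensional sieve; {\cite[Theorem 11.13 and Chapter 14]{FI}}]\label{thm:half}
Fix $1<s\le 2$ and a set $\mathcal L$ consisting of all but finitely many of the primes $\equiv3\pmod4$. Let $\mathcal N$ be a finite set of positive integers and let $H>0$. For squarefree $d$ composed of primes in $\mathcal L$, write $\#\{N\in\mathcal N: d\mid N\}=H/\varphi(d)+E_d$. Then the number of $N\in\mathcal N$ with no prime factor $\ell\in\mathcal L$ less than $Z$ is at least
\[
H\left(\sqrt{\frac{e^\gamma}{\pi s}}\int_1^s\frac{dt}{\sqrt{t(t-1)}}+o(1)\right)\prod_{\ell\in\mathcal L,\ \ell<Z}\left(1-\frac1{\ell-1}\right)-\sum_{d\le Z^s}|E_d|
\]
as $Z\to\infty$, uniformly in $\mathcal N$ and $H$.
\end{theorem}

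\begin{theorem}[Upper bound sieve; {\cite[Theorem 3.12]{HR}}]\label{thm:upper}
Fix an odd prime $\omega$. Uniformly for $x\ge2$ and for even $k>0$ coprime to $\omega$,
\[
\#\{p\le x: kp-\omega\text{ is prime}\}\ll\frac{k}{\varphi(k)}\,\frac{x}{(\log x)^2}.
\]
\end{theorem}

\begin{theorem}[Kloosterman \cite{Kl}]\label{thm:kloosterman}
For all integers $r,s$ and $m\ge1$, and each $\epsilon>0$,
\[
S(r,s;m):=\sum_{x\in(\ZZ/m\ZZ)^\times}e\left(\frac{rx+sx^{-1}}m\right)\ll_\epsilon m^{3/4+\epsilon}\gcd(r,m)^{1/4}.
\]
\end{theorem}

Theorem~\ref{thm:kloosterman} is elementary. It also follows from Weil's bound \cite[Corollary 11.12]{IK}.

\section{Prime neighbours of a prime circle}\label{sec:primes}

In this section $C$ is a fixed circle of odd prime curvature $\omega$, and $\Lambda_C=\ZZ u+\omega\ZZ[i]$.

\subsection{Reduction to sums of two squares}

\begin{lemma}\label{lem:progression}
There is a positive integer $M$, coprime to $\omega$ and composed of primes $\equiv1\pmod 4$, with the following property. If a positive integer $N$ has no prime factor $\equiv 3\pmod4$ and satisfies
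\begin{equation}\label{eq:progression}
N\equiv2\pmod 8,\qquad N\equiv M\pmod{M^2},\qquad N\equiv|u|^2\pmod\omega,
\end{equation}
then $N-\omega$ is the curvature of a neighbour of $C$.
\end{lemma}

\begin{proof}
We first lift the units $\rho$ of $\ZZ[i]/\omega\ZZ[i]$, one at a time, to primitive Gaussian integers $\pi_\rho=x+iy$ with odd, pairwise coprime norms. Let $P$ be twice the product of the norms of the lifts already chosen; it is coprime to $\omega$. Take a positive multiple $y$ of $P$ with $y\equiv\operatorname{Im}\rho\pmod\omega$. Then take $x\equiv\operatorname{Re}\rho\pmod\omega$ with $x\equiv1$ modulo every prime factor of $y$ other than $\omega$. This gives $\gcd(x,y)=\gcd(x^2+y^2,P)=1$, as required. Put $M=\prod_\rho|\pi_\rho|^2$. An odd sum of two coprime squares has only prime factors $\equiv1\pmod4$, so the same holds for $M$.

Let $N$ be as in the statement. Then $N/M$ is coprime to $M$ and is twice a product of primes $\equiv1\pmod4$, so $N/M=|z_0|^2$ with $z_0$ primitive. A product of primitive Gaussian integers with pairwise coprime norms is primitive, since modulo any rational prime every factor is non-zero and at most one is a non-unit. Hence
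\[
z=z_0\prod_\rho\pi_\rho
\]
is primitive of norm $N$, and it remains so if one factor is replaced by its conjugate.

Now work modulo $\omega$, and let $\zeta=z/u$, so that $\zeta\bar\zeta=1$. The norms of $1+\zeta$ and $1-\zeta$ add up to $4$, so $\rho=1\pm\zeta$ is a unit for some choice of sign. It satisfies $\zeta\bar\rho=\pm\rho$. Conjugating the factor $\pi_\rho$ therefore changes the class of $z$ to $z\bar\rho/\rho=\pm u$. We obtain a primitive element of $\Lambda_C$ of norm $N$, and Lemma~\ref{lem:lattice} applies.
\end{proof}

\subsection{Sifting the progression}
We can now recover the part of \cite[Theorem 1.3]{FHRSS} that we need.

\begin{proposition}\label{prop:primes}
For large $Y$, the number of odd primes $p\le Y$ that are curvatures of neighbours of $C$ is $\gg Y/(\log Y)^{3/2}$.
\end{proposition}

\begin{proof}
Let $\mathcal N$ be the set of integers $N=p+\omega\le Y$ satisfying \eqref{eq:progression}. By Lemma~\ref{lem:progression}, it suffices to show that $\gg Y/(\log Y)^{3/2}$ of them have no prime factor $\equiv3\pmod4$. Let $0<\epsilon\le1/20$ and $Z=Y^{1/2-2\epsilon}\ge Y^{2/5}$. We take $Y$ large in terms of $\epsilon$. The constants in \eqref{eq:survivors} and \eqref{eq:bad} will not depend on $\epsilon$.

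Let $\mathcal L$ be the set of primes $\ell\equiv3\pmod4$ other than $\omega$. The conditions \eqref{eq:progression} place $p$ in one reduced class modulo $Q=8M^2\omega$, and no prime of $\mathcal L$ divides $Q$. So if $d$ is composed of primes in $\mathcal L$, the further condition $d\mid p+\omega$ places $p$ in one reduced class modulo $Qd$. Apply Theorem~\ref{thm:half} with $H=\operatorname{li}(Y-\omega)/\varphi(Q)$ and $Z^s=Y^{1/2-\epsilon}$. Since $s-1\ge2\epsilon$, the integral is $\gg\sqrt\epsilon$. The product is $\gg(\log Y)^{-1/2}$, and the remainders total $O_\epsilon(Y/(\log Y)^2)$ by Theorem~\ref{thm:BV}. The number of $N\in\mathcal N$ surviving the sieve is therefore
\begin{equation}\label{eq:survivors}
\gg\sqrt\epsilon\,\frac{Y}{(\log Y)^{3/2}}.
\end{equation}

Let $N$ be a survivor. Since $\omega\nmid N$, its prime factors $\equiv3\pmod4$ are all at least $Z$, so there are at most two, counted with multiplicity. Their number is even, because $N\equiv2\pmod8$. So we need only discard the survivors $N=m\ell\ell'$, where $Z\le\ell\le\ell'$ and $m$ has no prime factor $\equiv3\pmod4$. Here $\ell\le\sqrt Y$ and $Y/(m\ell)\ge Z$, and $m\ell$ is even and coprime to $\omega$. Counting the possible $\ell'$ by Theorem~\ref{thm:upper}, we find that the number discarded is
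\begin{equation}\label{eq:bad}
\ll\frac{Y}{(\log Y)^2}\sum_{m}\frac1{\varphi(m)}\sum_{Z\le\ell\le\sqrt Y}\frac1{\ell-1}\ll\epsilon\,\frac{Y}{(\log Y)^{3/2}}.
\end{equation}
Indeed, the sum over $\ell$ is $-\log(1-4\epsilon)+o(1)$, and the sum over $m$ is at most
\[
\prod_{p\le Y,\ p\not\equiv3\ (4)}\left(1+\frac{p}{(p-1)^2}\right)\ll(\log Y)^{1/2}.
\]
For a small enough fixed $\epsilon$, we have discarded at most half of the survivors.
\end{proof}

\section{A determinant equation}\label{sec:det}

\subsection{Points on a modular hyperbola}

\begin{lemma}\label{lem:hyperbola}
Let $m\ge1$, $k\in\ZZ$ and $G=\gcd(k,m)$. If $I$ and $J$ each consist of $L\le m$ consecutive integers, then
\[
\#\{(x,y)\in I\times J: xy\equiv k\pmod m\}\ll\tau(G)\frac{L^2}{m}+Gm^{4/5}.
\]
\end{lemma}

\begin{proof}
Let $K(r,s)=K(s,r)$ be the sum of $e((rx+sy)/m)$ over all solutions of $xy\equiv k$ modulo $m$. Group the solutions by $g=\gcd(x,m)$, which divides $G$. Given $x$, the value of $y$ is determined modulo $m/g$, and summing over its $g$ lifts gives
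\[
K(r,s)=\sum_{g\mid\gcd(G,s)}g\,S\!\left(r,\frac{sk}{g^2};\frac mg\right).
\]
Hence $K(0,0)\le\tau(G)m$, and Theorem~\ref{thm:kloosterman} gives $K(r,s)\ll_\epsilon Gm^{3/4+\epsilon}\gcd(r,m)$.

Expand the indicator functions of $I$ and $J$ modulo $m$ in the characters $e(rx/m)$, with $-m/2<r\le m/2$. The constant coefficient is $L/m$, and the other coefficients are geometric sums of size at most $1/(2|r|)$. The term $(r,s)=(0,0)$ contributes at most $\tau(G)L^2/m$ to the count. By the symmetry of $K$, the other terms contribute
\[
\ll_\epsilon Gm^{3/4+\epsilon}\sum_{r=1}^m\frac{\gcd(r,m)}r\sum_{s=0}^m\frac1{1+s}\ll Gm^{3/4+\epsilon}\tau(m)(\log 2m)^2.
\]
With $\epsilon=1/40$, this is $\ll Gm^{4/5}$.
\end{proof}

\subsection{Solutions subject to a linear congruence}

\begin{proposition}\label{prop:det}
Let $q\ge3$ and $h\ne0$ be integers, let $T\ge1$, and let $\Phi$ be an integral linear form in four variables, each of whose coefficients is coprime to $q$. The number of integer points of $[-T,T]^4$ satisfying
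\[
ad+bc=h,\qquad\Phi(a,b,c,d)\equiv0\pmod q
\]
is $\ll\tau(q)\sigma_{-1}(h)T^2/q+|h|(qT)^{9/5}$, with an absolute implied constant.
\end{proposition}

\begin{proof}
The equation, and the hypothesis on $\Phi$, are unchanged if we exchange $a$ with $d$, exchange $(a,d)$ with $(b,c)$, or negate all the variables. At the cost of a factor $8$, we may therefore assume that $a\ge|b|,|c|,|d|$. Then $a\ge1$, and $d$ is determined by $a,b,c$.

Write the congruence as $d\equiv Aa+Bb+Cc\pmod q$. Multiplying by $a$ and substituting $ad=h-bc$, we obtain
\[
(b+Ca)(c+Ba)\equiv h+(BC-A)a^2\pmod{qa}.
\]
For fixed $a$, the two factors on the left lie in intervals of $2a+1\le qa$ integers. The greatest common divisor of the right side and $qa$ divides $q\gcd(h,a)$. By Lemma~\ref{lem:hyperbola}, the number of solutions is
\[
\ll\sum_{1\le a\le T}\left(\tau(q)\,\tau(\gcd(h,a))\,\frac Tq+q|h|(qT)^{4/5}\right).
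\]
Finally, $\sum_{1\le a\le T}\tau(\gcd(h,a))=\sum_{g\mid h}\lfloor T/g\rfloor\le\sigma_{-1}(h)T$.
\end{proof}

\section{A lower bound for curvatures in a thickened prime component}\label{sec:lower}

The following statement implies Theorem~\ref{thm:main}. When $C$ is the root of the component, it gives \cite[Theorem 7.0.1]{PC}.

\begin{theorem}\label{thm:two}
Let $C$ be any circle of a prime component $\Ppr$. The circles tangent to some neighbour of $C$ in $\Ppr$, all of which lie in $\Pth$, have $\gg X/(\log\log X)^{1/2}$ distinct curvatures less than $X$.
\end{theorem}

\subsection{Outline: a second moment over two layers}
Put $Y=\log X$. Let $\Bdens_X$ be the set of primes in $(Y,Y^3]$ that are curvatures of neighbours of $C$. For each $\alpha\in\Bdens_X$, choose one such neighbour. It lies in $\Ppr$, and we write $\Lambda_\alpha$ for its lattice. Define
\begin{align*}
V_\alpha&=\{z: z\text{ is primitive in }\Lambda_\alpha,\ |z|^2\le X\},\\
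\nu(n)&=\#\{(\alpha,z):\alpha\in\Bdens_X,\ z\in V_\alpha,\ |z|^2-\alpha=n\}.
\end{align*}
By Lemma~\ref{lem:lattice}, every $n$ with $\nu(n)>0$ is one of the curvatures counted in Theorem~\ref{thm:two}. We will bound $\sum\nu(n)$ from below and $\sum\nu(n)^2$ from above.

The lattices have no short vectors. Indeed, the curvatures in the packing are bounded below and $\alpha>\log X$ is large, so Lemma~\ref{lem:lattice} gives
\begin{equation}\label{eq:short}
|z|^2\ge\alpha/2>1
\end{equation}
for every $z$ primitive in $\Lambda_\alpha$, and hence for every non-zero $z\in\Lambda_\alpha$. Placing disjoint discs around the lattice points, we deduce that
\begin{equation}\label{eq:discs}
\#\{z\in\Lambda_\alpha:0<|z|\le T\}\ll T^2/\alpha\qquad\text{for all }T>0.
\end{equation}

\subsection{Lower bound on $\sum\nu(n)$}
Write $W=\sum_{\alpha\in\Bdens_X}1/\alpha$.

\begin{proposition}\label{prop:first}
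We have $\sum_n\nu(n)\gg XW$ and $W\gg(\log\log X)^{-1/2}$.
\end{proposition}

\begin{proof}
A reduced basis $v_1,v_2$ of $\Lambda_\alpha$ has $|v_1||v_2|\le2\alpha/\sqrt3$, so $|v_1|,|v_2|\le2\sqrt\alpha$ by \eqref{eq:short}. Thus $xv_1+yv_2\in V_\alpha$ for all coprime $1\le x,y\le\frac14\sqrt{X/\alpha}$. This gives $\#V_\alpha\gg X/\alpha$, which proves the first claim.

For $Y^2\le t\le Y^3$, Proposition~\ref{prop:primes} shows that $\Bdens_X$ has $\gg t/(\log t)^{3/2}$ elements up to $t$, since at most $Y\le\sqrt t$ primes have been left out. As $1/\alpha=\int_\alpha^\infty t^{-2}\,dt$, we get
\[
W\gg\int_{Y^2}^{Y^3}\frac{dt}{t(\log t)^{3/2}}\gg(\log Y)^{-1/2}.\qedhere
\]
\end{proof}

\subsection{Upper bound on $\sum\nu(n)^2$}
We have $\sum_n\nu(n)^2=\sum_{\alpha,\beta\in\Bdens_X}R(\alpha,\beta)$, where
\[
R(\alpha,\beta)=\#\{(z,w)\in V_\alpha\times V_\beta:|z|^2-|w|^2=\alpha-\beta\}.
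\]

\begin{proposition}\label{prop:diag}
For $\alpha\in\Bdens_X$, we have $R(\alpha,\alpha)\ll X/\alpha$.
\end{proposition}

\begin{proof}
By \eqref{eq:discs}, there are $\ll X/\alpha$ pairs with $w=\pm z$. Consider any other pair. Write $\Lambda_\alpha=\ZZ u+\alpha\ZZ[i]$, so that $z\equiv ju$ and $w\equiv ku\pmod\alpha$ with $j,k\in\ZZ$. Since $|z|=|w|$ and $\alpha\nmid|u|^2$, we have $j\equiv\pm k\pmod\alpha$. At the cost of a factor $2$, we may assume that $z\equiv w\pmod\alpha$.

The vectors $z+w$ and $z-w$ are non-zero and orthogonal. Hence
\[
z+w=s\xi,\qquad z-w=\alpha t\,i\xi
\]
for a primitive $\xi\in\ZZ[i]$ and non-zero integers $s,t$ with $|s|,\,\alpha|t|\le2\sqrt X/|\xi|$. Since $s\xi\in\Lambda_\alpha$ and the index is prime, either $\xi\in\Lambda_\alpha$ or $\alpha\mid s$. So the number of these pairs is
\[
\ll\frac X\alpha\sum_{\substack{\xi\in\Lambda_\alpha\\0<|\xi|\le2\sqrt X}}\frac1{|\xi|^2}+\frac X{\alpha^2}\sum_{\substack{\xi\in\ZZ[i]\\0<|\xi|\le2\sqrt X}}\frac1{|\xi|^2}.
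\]
Each dyadic range of $|\xi|$ contributes $O(1/\alpha)$ to the first sum, by \eqref{eq:discs}, and $O(1)$ to the second. The total is $\ll X(\log X)/\alpha^2\le X/\alpha$.
\end{proof}

\begin{proposition}\label{prop:offdiag}
For distinct $\alpha,\beta\in\Bdens_X$, we have $R(\alpha,\beta)\ll X(\log\log\log X)/(\alpha\beta)$.
\end{proposition}

\begin{proof}
Write $z=z_1+iz_2$ and $w=w_1+iw_2$. The lattices have prime index, so they are defined by congruences
\[
\lambda_1z_1+\lambda_2z_2\equiv0\pmod\alpha,\qquad\mu_1w_1+\mu_2w_2\equiv0\pmod\beta.
\]
By \eqref{eq:short}, neither lattice contains $1$ or $i$. Hence $\alpha\nmid\lambda_1\lambda_2$ and $\beta\nmid\mu_1\mu_2$. The integers
\[
a=z_1-w_1,\qquad b=z_2-w_2,\qquad c=z_2+w_2,\qquad d=z_1+w_1
\]
determine $(z,w)$, are at most $2\sqrt X$ in absolute value, and satisfy $ad+bc=\alpha-\beta$ and
\[
\lambda_1(d+a)+\lambda_2(c+b)\equiv0\pmod\alpha,\qquad\mu_1(d-a)+\mu_2(c-b)\equiv0\pmod\beta.
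\]
These two congruences combine into one modulo $q=\alpha\beta$, with all four coefficients coprime to $q$. Since $\tau(q)=4$ and $\alpha,\beta\le(\log X)^3$, Proposition~\ref{prop:det} and \eqref{eq:sigma} give
\[
R(\alpha,\beta)\ll\sigma_{-1}(\alpha-\beta)\frac X{\alpha\beta}+X^{9/10}(\log X)^{14}\ll\frac{X\log\log\log X}{\alpha\beta}.\qedhere
\]
\end{proof}

\subsection{Combining the bounds: proof of Theorem~\ref{thm:two}}
Propositions~\ref{prop:diag} and~\ref{prop:offdiag} give
\[
\sum_n\nu(n)^2\ll XW+XW^2\log\log\log X.
\]
By the Cauchy--Schwarz inequality and Proposition~\ref{prop:first},
\[
\#\{n:\nu(n)>0\}\ge\frac{\left(\sum_n\nu(n)\right)^2}{\sum_n\nu(n)^2}\gg\frac{X}{W^{-1}+\log\log\log X}\gg\frac X{(\log\log X)^{1/2}}.
\]
This proves Theorem~\ref{thm:two}, and with it Theorem~\ref{thm:main}.\qed

\end{document}
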